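# THE HURWITZ SPACE $\mathcal H_{15,9}$ IS NOT RATIONALLY CONNECTED

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

A general complex curve $C$ of genus 15 has gonality 9. If $A$ is a general pencil of degree 9 on $C$, then $M=\omega_C\otimes A^{-1}$ embeds $C$ in $\mathbf P^6$. Bruno and Verra proved ([BV], 3.11 and 4.11) that the image lies on exactly four independent quadrics, that these cut out a smooth surface $S$, and that $|C|$ is a net on $S$. So the 43-dimensional Hurwitz space
$$\mathcal W=\mathcal H_{15,9}$$
of pairs $(C,A)$ is covered by rational surfaces. From this they deduced that $\mathcal M_{15}$ is rationally connected. Their paper ends by asking for a unirational multisection of this family of surfaces, which would make $\mathcal W$ unirational ([BV], 4.16).

The corresponding space in genus 14 is unirational, by Verra [V]. Schreyer [Sc] found a second uniruled Brill–Noether space over $\mathcal M_{15}$. Recently Farkas and Verra [FV] used the nets above in proving that $\mathcal M_{16}$ is uniruled, and Farkas [F2] showed that $\mathcal M_{19}$ and $\mathcal M_{20}$ are of general type. The work closest to this note is on the canonical class of Hurwitz spaces ([FR], [F1]). In particular, [F1] shows that it is effective on a partial compactification of $\mathcal H_{16,9}$.

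We answer the question of Bruno and Verra in the negative. Let $\mathcal S$ be the 41-dimensional variety of pairs $(S,\mathcal O_S(C))$. The general fibres of $\mathcal W\dashrightarrow\mathcal S$ are the images of the nets.

**(1.1) MAIN THEOREM** *Every smooth projective model of $\mathcal H_{15,9}$ carries a nonzero holomorphic 41-form. Thus $\mathcal H_{15,9}$ is uniruled, but neither rationally connected nor unirational. Its maximal rationally connected quotient is $\mathcal S$, which has positive geometric genus.*

The form comes from a cancellation. On the space of integral curves, the determinant of the rank two bundle tangent to the nets is the anticanonical bundle, up to an effective divisor. This is proved in section 2. Most of the work is to exclude poles along the divisors of reducible admissible covers. Section 3 reduces this to covers with two components, and section 4 treats those.

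Problem 1.2 of [BV] asks for which $g$ the space $\mathcal M_g$ itself is rationally connected. We settle no new case of it. The construction does suggest another question.

**(1.2) PROBLEM** *Is the Kodaira dimension of $\mathcal S$ equal to zero?*

## 2. A 41-form on the space of integral curves.

Line bundles on the base of a nodal family $\pi$ are written additively. Put $[L]=\det R\pi_*L$, $\lambda=[\mathcal O]$ and $\lambda_2=[\omega^2]$. We use the functorial isomorphisms of Serre, Deligne and Mumford ([D], [M]):
$$[L]=[\omega\otimes L^{-1}],\qquad [L\otimes L']=[L]+[L']-\lambda+\langle L,L'\rangle,\qquad 13\lambda-\lambda_2=\delta .$$
Here $\langle\ ,\ \rangle$ is bilinear and $\delta$ is the discriminant.

Let $0\to\mathcal O\to \mathrm{At}\to\omega^{-1}\to0$ be the logarithmic Atiyah sequence of $A$. Vector fields act on $\omega$, so $\mathrm{At}$ is also the Atiyah bundle of $M$.

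Let $\mathcal G$ be the stack of triples $(C,A,V)$, where $C$ is an integral nodal curve of genus 15, $A$ is a line bundle of degree 9, and $V\subset H^0(A)$ has dimension two. Locally trivial deformations are governed by the complex $\mathrm{At}\to V^*\otimes A$, modulo $\mathfrak{gl}(V)$. This map is injective, with cokernel of finite length. Hence $\mathcal G$ is smooth of dimension 43, and it is smooth over the deformation spaces of the nodes. With $\rho=[A]$ and $v=\det V$,
$$K_{\mathcal G}+\delta=\lambda_2+\lambda-2\rho-5v. \tag{2.1}$$

**(2.2) LEMMA** *Outside codimension two in $\mathcal G$, one has $h^0(A)=2$ and $M$ is very ample.*

PROOF Suppose $C$ has $\nu$ nodes and $V$ induces a map $f$ of degree $m$ on the normalization. Such maps depend on at most $2(15-\nu)+2m-5$ parameters. The nodes, gluings and base points add at most $\nu+9-m$. So at the general point of a divisor, $(m,\nu)$ is $(9,0)$, $(8,0)$ or $(9,1)$, and $f$ depends on at least 41 parameters. Then $f$ has at most one non-simple branch point, so it is not a nontrivial composition.

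If the statement fails there, then $h^0(\mathcal Hom(\mathcal I_\xi,A))\ge3$ for some subscheme $\xi$ of length two. The normalization then has a birational plane model of degree $d\le11$, and $f$ is a projection from a point. Such models have at most $3d+6$ moduli, and the centre of projection lies on the curve if $d>m$. This allows at most 40 parameters, a contradiction. ∎

Put $W=\pi_*M$ and $I=\ker(\mathrm{Sym}^2W\to\pi_*M^2)$. By [BV], $I$ has rank four, and it is locally free in codimension one. The normal bundle $N$ of $C\subset\mathbf P^6$ has rank five, and $\det N^*=\det W\otimes M^{-7}\otimes\omega^{-1}$. So the fourth exterior power of $I\otimes M^{-2}\to N^*$ is a map
$$n:\ A\otimes\det I\otimes(\det W)^{-1}\longrightarrow N. \tag{2.3}$$
Taking sections gives
$$\mathcal F:=V\otimes\det I\otimes(\det W)^{-1}\longrightarrow T_{\mathcal G}. \tag{2.4}$$

At a general point $n$ is the inclusion of $N_{C/S}$. Moreover (2.4) is injective there. Indeed, a vector field of $\mathbf P^6$ tangent to $S$ along $C$ preserves $I$. Hence it preserves the surface of general type $S$, and so it vanishes.

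Put $\phi=v+14\det W-2[M^2]$. The multiplication map is generically onto, so there is an inclusion $\phi\subset\det\mathcal F$. We have $\det W=\rho-v$, $\langle A,M\rangle=2\lambda-2\rho$ and $\langle\omega,\omega\rangle=\lambda_2-\lambda$. Therefore $[M^2]=6\rho-6\lambda+\lambda_2-\langle A,A\rangle$, and
$$\phi=2\rho-13v+12\lambda-2\lambda_2+2\langle A,A\rangle. \tag{2.5}$$
Adding (2.1) and using Mumford's isomorphism, we obtain
$$K_{\mathcal G}+\phi=2(\langle A,A\rangle-9v). \tag{2.6}$$
The right side has a canonical nonzero section $\sigma$, the square of the resultant of a basis of $V$. Let $\eta$ be its image in
$$K_{\mathcal G}\otimes\wedge^2T_{\mathcal G}=\Omega^{41}_{\mathcal G}.$$
By (2.2) and Hartogs' theorem we have proved:

**(2.7) PROPOSITION** *$\eta$ is a nonzero regular 41-form on $\mathcal G$.*

Call a prime divisor on a model of $\mathcal W$ *good* if $\eta$ has no pole along it. This can be tested after a finite cover. A divisor is good if its valuation has a centre on $\mathcal G$. This holds in particular if the corresponding stable curve is smooth.

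## 3. Reduction to covers with two components.

Let $\mathcal H$ be the smooth proper stack of twisted admissible covers compactifying $\mathcal W$, with 46 unordered branch points ([HM], [ACV]). Its boundary $\partial$ has normal crossings, and $\eta$ is regular away from $\partial$.

At the general point of a boundary divisor $E$, the target is a union $P_0\cup P_1$ of two lines. We place the node at infinity on both lines, and call the cover of $P_i$ *side $i$*. A component of degree one is called *trivial*. If $\tau$ smooths the node of the target and $t_j$ smooths a node of ramification index $\mu_j$ above it, then $\tau=t_j^{\mu_j}$.

Suppose each side has exactly one nontrivial component $B_i$, of genus $h_i$ and degree $d_i$. Let $p_1,\dots,p_\ell$ be the points of $B_0\cap B_1$, and let $\mu=(\mu_1,\dots,\mu_\ell)$ be their indices. The polar divisor on $B_i$ is
$$D_i=Q_i+\sum\mu_jp_j,$$
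where $Q_i$ is reduced, of degree $q_i$. Put $e=\sum\mu_j$ and $\varepsilon_i=h_i+1-d_i$. Then
$$q_0+q_1=9-e,\qquad \varepsilon_0+\varepsilon_1=9-e-\ell. \tag{3.1}$$
We always number the sides so that $\varepsilon_1\le\varepsilon_0$.

The first lemma is a parameter count in the manner of Arbarello and Cornalba [AC].

**(3.2) LEMMA** *Let $g:B\to\mathbf P^1$ have degree $d\ge3$ and be simply branched over $\mathbf A^1$. Assume it is general in a component of the space of such covers with given pole orders. Let $h$ be the genus of $B$, and let $N$ be a divisor supported on the poles.*

*(i) If $h^1(N)>0$, then $H^0(N)\subset\mathbf C[g]$.*

*(ii) If $h^1(N)\ge3$, then $|K_B-N|$ is birational and has no base point away from the poles.*

*(iii) If $d\ge h+2$, then $B$ with its poles is a general pointed curve.*

PROOF Let $D$ be the polar divisor and $r$ the number of poles. The covers depend on $b=2h-2+d+r$ parameters. Since $\mathbf A^1$ is simply connected, simple branching implies that there is no field strictly between $\mathbf C(g)$ and $\mathbf C(B)$.

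Let $X$ be a sum of $k\le2$ distinct points which are not poles, moving in $c$ parameters on $B$. Suppose a general $u\in H^0(N+X)$ has poles at $X$ and is not in $\mathbf C(g)$. Then $(g,u)$ is birational onto a plane curve, which determines all the data.

So, at a general point of the parameter space, the variation $\dot u$ at constant $g$ determines the tangent vector. The differential $\dot u\,dg$ lies in $H^0(K_B+D+D_{red}+N+2X)$. Hence
$$b+c+h^0(N+X)\le h-1+d+r+\deg N+2k,$$
that is, $h^1(N+X)\le k-c$.

The case $k=0$ gives (i). The cases $(k,c)=(1,0)$ and $(2,1)$ give (ii). For these, note that an element of $\mathbf C(g)$ with a pole outside $D$ has a whole fibre of $g$ in its polar divisor.

In (iii) we have $h^0(D)\ge3$, so $D$ is nonspecial by (i). The pointed curves then depend on $b-(d+1-h)=3h-3+r$ parameters. ∎

Let $n(E)$ be the order of $\eta$ along $E$ as a section of $\Omega^{41}(\log\partial)$. The leading term $\eta_E$ is a nonzero form on the punctured normal bundle of $E$, homogeneous of weight $n(E)$. The divisor is good if $n(E)>0$, or if $n(E)=0$ and the residue vanishes.

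**(3.3) LEMMA** *Let $\Xi$ be a klt variety which is a family of affine cones with positive weights. Let $\gamma$ be a dominant homogeneous rational map, of positive weight, from $\Xi$ to the normal bundle of $E$. Assume the following for every prime divisor $\Theta\subset\Xi$:*

*(a) the other boundary branches through the image in $E$ of the general point of $\Theta$ are good;*

*(b) a local fibre coordinate $x$ has order $-k_\Theta\le0$ along $\Theta$.*

*Assume also that $\sum k_\Theta\Theta$ is a positive rational multiple of the divisor of a homogeneous regular function $u$. Then $E$ is good.*

PROOF By [GKKP], Theorem 1.4, a form regular in codimension one on a klt variety is regular on every resolution. Apply this to the weighted blow-up of the vertices. A nonzero homogeneous form on $\Xi$, regular in codimension one, must have weight $\ge0$. If its weight is zero, it is killed by contraction with the Euler field.

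By (a), near the points in question
$$\eta=x^{n(E)}(\alpha+d\log x\wedge\beta)$$
with $\alpha,\beta$ regular. If $n(E)<0$, then (b) shows that $\gamma^*\eta_E$ is regular in codimension one, which is impossible.

If $n(E)=0$, then $\gamma^*\eta_E+c\,d\log u\wedge\gamma^*(\beta|_E)$ is regular in codimension one for a suitable $c>0$. Its contraction with the Euler field is a positive multiple of $\gamma^*(\beta|_E)$. So the residue $\beta|_E$ vanishes. ∎

**(3.4) LEMMA** *A divisor with two nontrivial components is good if, for some $i$, either $d_i\le3$ and $q_i\le1$, or $(e,h_i,d_i)=(1,1,3)$.*

PROOF Consider the stack of finite flat, generically étale covers of $\mathbf P^1$ whose fibres have local lengths at most three. Locally such covers are unions of covers given by binary forms of degree at most three with arbitrary coefficients [Mi]. The local deformations globalize, so this stack is smooth.

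A branch point of multiplicity at least three occurs in codimension two. So the general point of a divisor is a smooth or one-nodal curve. That divisor is good if the curve is irreducible or has a component of degree one.

Take a trait transversal to $E$, contract $P_i$, and normalize the resulting family of lines in the function field of the cover. The special fibre is a point of the stack above, with $q_i+1$ components. It suffices to show that all divisors through this point are good.

This is clear if $q_i\le1$. In the other case the three components meet at a single point. The total space has a simple elliptic singularity there, so the curve is Gorenstein. A nearby reducible one-nodal curve would split it into two subcurves whose intersection has length one. A Gorenstein singularity with this property is a node, so there is no such curve. ∎

**(3.5) PROPOSITION** *All boundary divisors are good provided this holds for those with two nontrivial components satisfying one of the following:*

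*(A) $e\ge2$, $\varepsilon_1\ge0$ and $d_0,d_1\ge4$;*

*(B) $e=1$, $h_1\ge1$, $d_0,d_1\ge3$ and $(h_1,d_1)\ne(1,3)$.*

PROOF We use induction on the number of nontrivial components, and then on $e$. The parameter spaces $T$ below are shrunk, or replaced by finite covers, as needed.

*More than two components.* Split the nontrivial part of one side into two nonempty pieces, with functions $g'$ and $g''$. If that side has only two branch points, the stable curve is smooth and we are done.

Otherwise let $T$ parametrize the covers together with normal parameters $t_j$, and let $m$ be the least common multiple of the indices. Map $\Xi=T\times\mathbf A^2$ to the normal bundle by
$$(a,b)\mapsto(a^mg'+b,\ a^mg'',\ a^{m/\mu_j}t_j).$$
There are two kinds of degeneration in codimension one. Branch values of the two pieces may collide, which gives a divisor of smooth stable curves. Or $a=0$, where the branch values of each piece collapse separately. The divisor defined by either cluster has fewer nontrivial components, because the other piece merges with the opposite side.

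In both cases the branch values stay finite and do not all coincide. Hence $k_\Theta=0$, and (3.3) applies.

*Two components, $e\ge2$ and $\varepsilon_1<0$.* By (3.4) we may assume $d_1\ge4$. By (3.2)(iii), $B_1$ is a general pointed curve. An effective divisor of degree $k$ supported at general points has $h^0=\max(1,k+1-h_1)$. So
$$L=H^0(D_1)/\mathbf C$$
has dimension $1-\varepsilon_1$, and the leading coefficients $c_j$ at the $p_j$ are linear forms on $L$ in general position.

Let $T$ parametrize side 0 and the pointed curve $B_1$. Let $\Xi$ be the normalization of the relevant component of the family of cones
$$\{(g,t_1,\dots,t_\ell):\ g\in L,\ t_j^{\mu_j}=c_j(g)\}.$$
The equations $\tau=t_j^{\mu_j}$ show that $\Xi$ dominates the normal bundle of $E$. It is klt provided
$$\sum(1-1/\mu_j)<\dim L.$$
Since $e\le9$, the left side is at most $13/6$, and it is less than 2 if $e+\ell\le11$. If $e+\ell\ge12$, then (3.1) gives $\dim L\ge3$. So the inequality always holds.

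By a count of branch values, in codimension one either two critical values collide or one pole order drops by one.

- If two critical values collide, or a simple pole disappears, then $k_\Theta=0$. The new boundary divisor has a smooth stable curve, or is a divisor of irreducible one-nodal covers. Here we use $\mu\ne(1)$.
- If the order drops at a point $p_j$ with $\mu_j\ge2$, one critical value tends to infinity. Then $k_\Theta>0$, with the same value on all components of $t_j=0$. The new divisor has two nontrivial components and invariant $e-1$.

So (3.3) applies, with $u$ a monomial in the $t_j$.

Finally, if $e=1$ and $h_1=0$, the stable curve is smooth. The other cases outside (A) and (B) are covered by (3.4). ∎

## 4. The order of $\eta$ along the remaining divisors.

Let $E$ be of type (A) or (B), and write $h,q,\varepsilon$ for $h_1,q_1,\varepsilon_1$. If $\varepsilon_0=\varepsilon_1$, choose the numbering so that $q_1\ge q_0$. We shall prove $n(E)>0$.

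Take a complete trait $\operatorname{Spec}R$ transversal to $E$ at a general point. Normalize orders and lengths so that $\operatorname{ord}\tau=1$, and extend $R$ when necessary. Contracting the trivial components gives a family $\mathcal C$ with special fibre $B_0\cup B_1$.

The pencil extends to a line bundle $A_0$ on $\mathcal C$, which restricts to $\mathcal O(D_0)$ on $B_0$ and to $\mathcal O(Q_1)$ on $B_1$. It has a basis $s_0,s_1$ with the following properties. The section $s_1$ is nonzero at the nodes. The vertical part of $\operatorname{div}s_0$ is a Cartier divisor $Y$ of order one along $B_1$. The base scheme has length $q$.

For a rational number $\theta<1$ we define a twist $A_\theta=A_0(\psi)$. The vertical divisor $\psi$ has coefficient 0 on $B_0$ and $-\theta$ on $B_1$. Let $x_j$ be the fractional part of $\theta\mu_j$. If $x_j\ne0$, insert a rational bridge at $p_j$, on which $A_\theta$ has degree $-1$. Its nodes on $B_0$ and $B_1$ have thickness $(1-x_j)/\mu_j$ and $x_j/\mu_j$.

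Then $M_\theta=\omega\otimes A_\theta^{-1}$ has degree one on each bridge, and restricts to $K_{B_i}-N_i$ on $B_i$, where
$$N_1=Q_1+\sum(\lceil\theta\mu_j\rceil-1)p_j,\qquad N_0=Q_0+\sum(\lceil(1-\theta)\mu_j\rceil-1)p_j .$$
The module $H^1(\mathrm{At})$ does not depend on these modifications.

Formula (2.5), applied to $A_\theta$ and $V=H^0(A_\theta)$, defines a lattice $\phi_\theta$ in the generic fibre of $\phi$.

**(4.1) LEMMA** *The order of $\sigma$ in $\det\Omega_{\mathcal H}(\log\partial)\otimes\phi_\theta$ is*
$$\begin{aligned}F(\theta)={}&\sum_j\frac{1-3x_j(1-x_j)}{\mu_j}+2q+1-\frac{e+\ell}2-\varepsilon\\&+\theta(2e+2\varepsilon+\ell-4-4q)+13\max(\theta,0)-3e\theta^2 .\end{aligned}$$

PROOF First let $\theta=0$. Use the right side of (2.1) as a lattice for the logarithmic canonical bundle. By functoriality, the order of $\sigma$ is then $\sum1/\mu_j+2q$. We must compare this lattice with the true one.

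Let $\mathcal Q=\operatorname{coker}(\mathrm{At}\to V^*\otimes A_0)$. Then $\mathcal Q=\mathfrak bA_0^2/\omega^{-1}$, where $\mathfrak b$ is the base ideal. The Wronskian has divisor $\mathrm{Ram}+Y$, where $\mathrm{Ram}$ is the horizontal ramification divisor. We have
$$Y^2=-e,\qquad \omega\cdot Y=2h-2+\ell,\qquad \mathrm{Ram}\cdot Y=b_1:=2h-2+e+\ell+2q.$$
Hence the kernel of $\mathcal Q\to A_0^2|_{\mathrm{Ram}}$ has Euler characteristic
$$\chi\bigl(A_0^2(-\mathrm{Ram})|_Y\bigr)-q=q-b_1+1-h+(e-\ell)/2.$$

Sections of $A_0^2|_{\mathrm{Ram}}$ are integral velocities of the branch points in the coordinate of $P_0$. Modulo $\mathfrak{sl}_2$, they contain $T_{\mathcal H}(-\log\partial)$ with colength $b_1-1$. The correction is therefore $q-h+(e-\ell)/2$. Substituting $h=q+e-1+\varepsilon$ gives $F(0)$.

By (2.5) and Riemann–Roch, twisting changes the order by
$$6A_0\cdot\psi+3\psi^2-\omega\cdot\psi-13\Delta v .$$
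Here
$$A_0\cdot\psi=-\theta q,\qquad \omega\cdot\psi=-\theta(2h-2+\ell),\qquad \psi^2=-e\theta^2-\sum x_j(1-x_j)/\mu_j.$$
A basis of $H^0(A_\theta)$ is $s_0,\ \tau^{\max(\theta,0)}s_1$, so $\Delta v=-\max(\theta,0)$. ∎

Choose $\theta$ from the following table, which by (3.1) covers all cases. The last column will bound the denominator of the second exterior power of (2.4).

| $\mu$ | $\varepsilon$ | $\theta$ | $F(\theta)$ | $\Lambda$ |
|---|---|---|---|---|
| $(3,1)$ | 0 | $1/3$ | $(11+2q)/3$ | $4/3$ |
| $(2,1)$ | 0 | 0 | $2q$ | 1 |
| $(1,1,1)$ | 0 | 0 | $2q+1$ | 1 |
| $(1,1)$ | 1 | 0 | $2q$ | 1 |
| $(1,1)$ | 0 | $-1$ | $6q-7$ | 0 |
| $\ell\ge2$ | all other cases | $1/2$ | $\ge11/2-e/4$ | 1 |
| $(5),(6),(7),(8)$ | any | $\lfloor e/2\rfloor/e$ | $\ge18/e$ | $2/e$ |
| $(4)$ | 0, 1, 2 | $1/4$ | $q+(5-\varepsilon)/2$ | $1/2$ |
| $(3)$ | 1, 2 | $1/3$ | $(2q+11-\varepsilon)/3$ | $2/3$ |
| $(3)$ | 0 | $-1/3$ | $(10q-8)/3$ | 0 |
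| $(2)$ | 1, 2, 3 | $-1/2$ | $4q-2-2\varepsilon$ | 0 |
| $(2)$ | 0 | $-1$ | $6q-7$ | 0 |
| $(1)$ | 3 | $-1$ | $6q-10$ | 0 |
| $(1)$ | 0, 1, 2 | $\varepsilon-3$ | $(14-4\varepsilon)q-\varepsilon^2+10\varepsilon-23$ | 0 |
| $(1)$ | $<0$ | $\varepsilon-3$ | $(14-4\varepsilon)h+3\varepsilon^2-4\varepsilon-23$ | $8-2\varepsilon$ |

In every row
$$F(\theta)>\Lambda. \tag{4.2}$$
Indeed $q\ge1$ if $e=3$, and $q\ge2$ if $e\le2$. If $\mu=(2)$ and $\varepsilon=3$, our numbering gives $q\ge4$. In the last row $h\ge1$ and $(h,\varepsilon)\ne(1,-1)$.

**(4.3) LEMMA** *For this $\theta$, the following hold on the special fibre.*

*(i) $h^0(A_\theta)=2$ and $h^1(M_\theta^2)=0$.*

*(ii) $|M_\theta|$ is base point free and birational on each component.*

*(iii) If $\ell\ge2$, the associated map is unramified at every node. If $\ell=1$, some section vanishes on one component and has a simple zero at $p_1$ on the other. The latter component is $B_1$ for $\theta>0$, and $B_0$ for $\theta<0$.*

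PROOF If $\varepsilon_i\ge0$, then (3.2)(i) gives $h^0(D_i)=2$ and $h^1(D_i)=\varepsilon_i$. Every proper effective subdivisor of $D_i$ then has $h^0=1$. Let $J$ be the sum of the nodes without a bridge.

*The case $\theta>0$.* The divisors $N_i+J$ are proper effective subdivisors of $D_i$. So are all the $N_i+J+p_j$, except possibly when $\ell=1$ and $i=0$. Sections of $A_\theta$ vanish on the bridges and inject into $\bigoplus H^0(N_i+J)$, so $h^0(A_\theta)=2$. Also $J$, and $J+p_j$ with the stated exception, impose independent conditions on $|K_{B_i}-N_i|$.

*The case $\theta\le0$.* We have $h^0(N_1)=0$. This follows from $h^0(Q_1)=1$ if $\varepsilon\ge0$, and from (3.2)(iii) if $\varepsilon<0$. For $\theta<0$ the same reasons give $h^0(N_1+J)=0$; in the last row this is a general class of degree $h-3$.

The divisors $N_0+J+p_j$ contain $D_0$ but not $2D_0$. They are special, because their degree exceeds $d_0$ by less than $\varepsilon_0$. So they have $h^0=2$, by (3.2)(i). Again $h^0(A_\theta)=2$.

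For $\theta<0$, the divisor $J$ imposes independent conditions on both sides. For $\theta=0$, the values at $J$ form a hyperplane on each side. The two hyperplanes coincide, since $h^0(M_\theta)=7$ and the two kernels have total dimension $8-\ell$. Finally, if $\ell\ge2$, then $h^0(N_1+J+p_j)=h^0(N_1+J)$.

Thus in every case $H^0(M_\theta)$ restricts onto each $H^0(K_{B_i}-N_i)$, embeds the bridges, has no base point at the nodes, and satisfies (iii).

Riemann–Roch gives $h^1(N_i)\ge3$ in every row. For $\theta>0$ the formula is
$$h^1(N_1)=\varepsilon+e-1-\sum(\lceil\theta\mu_j\rceil-1),$$
and symmetrically for $N_0$. For $\theta=0$ the pair $(h^1(N_0),h^1(N_1))$ is $(5,3)$ or $(5,4)$. For $\theta<0$ one has $h^1(N_1)=e-1+\varepsilon-e\theta+\ell-1$, and the two numbers add up to $7+\ell$. Now (ii) follows from (3.2)(ii).

These values, together with $\ell\le4$, also show that $\omega\otimes M_\theta^{-2}$ has nonpositive degree on each component. Its total degree is $-10$, so it has no sections. This completes (i). ∎

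Let $T'$ be the lattice of tangent vectors to $\mathcal W$, at the generic point of the trait, which come from $H^1(\mathrm{At})$. Form $V,W,I,\mathcal F$ over $R$ using $A_\theta$ and $M_\theta$. By (4.3)(i), $\phi_\theta\subset\det\mathcal F$.

**(4.4) LEMMA** *The image of $\det\mathcal F$ lies in $\tau^{-\Lambda}\wedge^2T'$. If $\theta<0$, it lies in $\wedge^2T'$.*

PROOF Let $\mathcal N$ be the reflexive hull of $(W^*\otimes M_\theta)/\mathrm{At}$. The map (2.3) extends with values in $\mathcal N$. If a section of $\mathcal N$ lifts locally to $W^*\otimes M_\theta$, the connecting homomorphism gives a class in $H^1(\mathrm{At})$. So we need local lifts.

At a smooth point, take a coordinate $z$ and write the map to $\mathbf P^6$ as $y(z)\in\mathbf A^6$. In the regular three-dimensional ring $R[[z,z']]$ consider
$$u=\frac{y(z)-y(z')}{z-z'} .$$
The generic fibre is embedded, and the map is birational on the component. Hence the entries of $u$ have no common zero other than possibly the closed point.

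The differentials of the four quadrics at $(y(z)+y(z'))/2$ annihilate $u$. Their exterior product, viewed as a bivector $\beta$, thus satisfies $u\wedge\beta=0$. The Koszul complex of $u$ is exact in degree two (the division lemma of de Rham and Saito [Sa]). So $\beta=u\wedge\tilde n$ for some $\tilde n$. Setting $z'=z$ gives a lift of $n$.

At a node, the obstruction to lifting lies in $\mathcal Ext^2(\mathcal K,\mathcal O)$, where $\mathcal K$ is the cokernel of $W\otimes M_\theta^{-1}\to\mathrm{At}^*$.

If $\ell\ge2$, then (4.3)(iii) shows that both branch coordinates annihilate $\mathcal K$. If $\ell=1$, no extension of $R$ is needed and the total space is regular at the node. The section in (4.3)(iii) is then a unit times a branch coordinate, and that coordinate annihilates $\mathcal K$.

In either case, multiplication by the smoothing parameter of the node removes the obstruction. For $\theta>0$, twice the largest thickness of a node is at most $\Lambda$, which gives the claim.

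For $\theta<0$, both basis sections of $V$ are divisible by the branch coordinate of $B_0$, so no multiplication is needed. For $\theta=0$ this holds for $s_0$, and it suffices to multiply $s_1$ by $\tau$. ∎

**(4.5) LEMMA** *If $\varepsilon\ge0$, then $T'\subset T_{\mathcal H}(-\log\partial)$. If $\varepsilon<0$, then $\tau^{4-\varepsilon}T'\subset T_{\mathcal H}(-\log\partial)$.*

PROOF Let $\xi\in T'$. Consider an extension of $A$ with $h^0=2$ on the special fibre. Its $H^1$ is free over $R$, so its sections deform integrally along $\xi$. We use this to bound the velocities of the critical values.

Suppose $\varepsilon\ge0$. The observation applies to $A_0$, and to the analogous bundle with the sides exchanged. So the cross-ratios on $P_0$ and on $P_1$ have integral derivatives along $\xi$. Thus $\xi=\xi_0+c\,\tau\partial_\tau$ with $\xi_0$ integral.

The image of $\xi$ in $H^1(\omega^{-1})$ is an integral logarithmic vector on $\overline{\mathcal M}_{15}$. The image of $\tau\partial_\tau$ is nonzero on the special fibre, since $\tau=t_1^{\mu_1}$. Hence $c\in R$.

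Suppose $\varepsilon<0$, and use $A_\theta$ with $\theta=\varepsilon-3$. The critical values on $B_0$ have integral velocities. Along $B_1$, the sections $s_1$ and $s_0$ vanish to orders $3-\varepsilon$ and $4-\varepsilon$. The coordinate of $P_1$ is $s_0/(\tau s_1)$, so its critical values have velocities of order at least $\varepsilon-4$. ∎

**(4.6) PROPOSITION** *The divisors of type (A) and (B) are good.*

PROOF The form $\eta$ is the image of $\sigma$. By (4.1), (4.4) and (4.5), we have $n(E)\ge F(\theta)-\Lambda$. This is positive by (4.2). ∎

## 5. Proof of the main theorem.

By (2.7), (3.5) and (4.6), the nonzero form $\eta$ is regular on the smooth proper stack $\mathcal H$. Let $X$ be a smooth projective model of $\mathcal W$. After a finite extension, every divisorial valuation of $X$ has a centre on $\mathcal H$. Therefore
$$0\ne\eta\in H^0(X,\Omega_X^{41}).$$
A rationally connected variety has no nonzero holomorphic forms of positive degree. So $X$ is neither rationally connected nor unirational.

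The general fibres of $\mathcal W\dashrightarrow\mathcal S$ are unirational surfaces. Hence $\eta$ descends to a smooth projective model of $\mathcal S$, where it is a form of top degree. Thus $p_g(\mathcal S)>0$ and $\mathcal S$ is not uniruled. It follows that $\mathcal S$ is the maximal rationally connected quotient. ∎

**(5.1) COROLLARY** *(i) The component of the Hilbert scheme of curves of degree 19 and genus 15 in $\mathbf P^6$ which dominates $\mathcal W$ is not rationally connected.*

*(ii) No unirational subvariety of $\mathcal W$ meets the general net $|C|$. Every rational curve through a very general point of $\mathcal W$ lies in such a net.*

*(iii) The group $CH_0(X)$ is not supported on a closed subset of dimension at most 40.*

PROOF (i) is immediate. (ii) holds because $\mathcal S$ is not uniruled. (iii) follows from the existence of $\eta$ and the decomposition of the diagonal [BS]. ∎
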